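\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{dfn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}

\begin{document}
\title{Source/Channel Duality Beyond the Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tridenski and Zamir obtained the exponents of erasure/list decoding with i.i.d.\ random codes from those of lossy source coding. We determine the probabilities themselves. At every rate and threshold with a finite positive exponent, we find up to a constant factor the probabilities of encoding success, of error under Forney's simplified decoder, and of error under his optimum tradeoff decoder. Away from the boundaries between regimes we also find the leading constants. Encoding failure obeys the same formula with a negative slope parameter, under a nondegeneracy condition. When Forney's bound is maximized at an interior point $(s,\rho)$, the ratio of the error probabilities of the two decoders tends, in the nonlattice case, to $\Gamma(1-s)^{\rho}/\Gamma(1-s\rho)$. Finally, we obtain the exact order of the undetected error probability and of the mean list size, and we settle all the exceptional points in the Tridenski--Zamir theorem on the optimum decoder.
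\end{abstract}

\section{Introduction}
This paper asks how far the source/channel duality of Tridenski and Zamir \cite{TZ}, \cite{TZlong} extends below the exponential scale. In that duality a channel input-output pair acts as a source, and a log-likelihood ratio acts as a distortion measure. An error of Forney's simplified decoder \cite[eq.~11a]{Forney} is then an encoding success. They found the exponents of encoding success and failure, and the error exponent of the optimum tradeoff decoder \cite[eq.~11]{Forney}. These results fix the probabilities up to a factor $e^{o(n)}$, outside certain exceptional rates and thresholds.

Other work on erasure/list decoding gives exponents \cite{SBM}, \cite{HWM}, \cite{WM}, or treats rates tending to capacity \cite{HT}. For lossy compression, refined expansions are known at a fixed excess-distortion probability \cite{KV}, \cite{Tan}. At a fixed rate, the sharpest results we know concern maximum likelihood (ML) decoding. Dobrushin \cite{Dob} treated symmetric channels, Gallager \cite{Gal} treated rates below the critical rate, and Honda \cite{Honda15}, \cite{Honda17} completed the exact asymptotics. Upper bounds with polynomial prefactors appear in \cite{AW} and, for mismatched metrics, in \cite{SMG}. All of these concern a comparison with the single best competing codeword, at threshold zero.

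We first treat an arbitrary distortion measure and threshold. We use Honda's reduction to a conditional cumulant generating function and its derivative, together with a limit theorem that is local in one coordinate only. The conditional estimates are of Bahadur--Rao type \cite{BR}; see \cite{DK} for their use with distortion balls.

Our main result concerns the optimum decoder, which adds up the likelihoods of all competitors. This sum can cross the threshold through one large term, through its conditional mean, or through a Poisson collection of comparable terms. Limit laws of these kinds are known for sums of random exponentials \cite{BBM}, and the link between decoding and the random energy model is described in \cite{Merhav}. We determine which mechanism dominates at each rate and threshold, and with what probability.

Sections~\ref{Sources} and~\ref{Channels} state the results for sources and their channel counterparts, and Section~\ref{ML} compares them with the ML results. Section~\ref{Tradeoff} treats the optimum decoder. All proofs are in Section~\ref{Proofs}. We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $a_n\asymp b_n$ if the ratio eventually lies between two positive constants.

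\section{Asymptotics for sources}\label{Sources}
Let $P$ and $Q$ be strictly positive distributions on finite alphabets ${\cal X}$ and $\hat{\cal X}$, and let $d$ be a real-valued additive distortion measure. Call a letter $x$ \emph{active} if $d(x,\cdot)$ is not constant. We assume that some letter is active, since otherwise the codebook plays no role.

Fix $R>0$ and $D\in\mathbb R$, and let $M=\lfloor e^{nR}\rfloor$. Draw $\bX$ from $P^n$ and $\hat\bX_1,\dots,\hat\bX_M$ from $Q^n$, independently. Encoding success and failure are the events
\[
{\cal E}_s\triangleq\{\max_m L_m\ge0\},\qquad {\cal E}_f\triangleq{\cal E}_s^c,\qquad\text{where } L_m\triangleq nD-d(\bX,\hat\bX_m).
\]
Write $L=L_1$, $A_n(\epsilon)\triangleq M\Pr\{L\ge-\epsilon\}$ and $A_n\triangleq A_n(0)$. Define
\[
\varphi_x(s)\triangleq R+\ln\sum_{\hat x}Q(\hat x)e^{-s[d(x,\hat x)-D]},\qquad
F(s,\rho)\triangleq-\ln\sum_xP(x)e^{\rho\varphi_x(s)}.
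\]
In the notation of \cite{TZ}, $F=E_0-\rho R$, and the success and failure exponents found there are
\[
E_s=\sup_{0\le\rho\le1}\,\sup_{s\ge0}F(s,\rho),\qquad
E_f=\min_{T:\;R(T,Q,D)\ge R}D(T\|P).
\]
Here $R(T,Q,D)=\sup_{s\ge0}\{R-\E_T\varphi(s)\}$ is the rate function of a source $T$ with codebook distribution $Q$, in dual form.

\begin{dfn}[Tilted laws]
For given $(s,\rho)$, let $T_{s,\rho}(x)\propto P(x)e^{\rho\varphi_x(s)}$ and $W_s(\hat x|x)\propto Q(\hat x)e^{-sd(x,\hat x)}$. With $T=T_{s,\rho}$, put
\[
\mu\triangleq\E_T\varphi''(s)>0,\qquad \sigma^2\triangleq\Var_T\varphi(s),\qquad
\tau^2\triangleq\min_\beta\Var_T\big(\varphi'(s)-\beta\varphi(s)\big).
\]
\end{dfn}

Let $\Lambda$ and $\Lambda'$ be the closed subgroups of $\mathbb R$ generated by the differences $d(x,\hat x)-d(x,\hat x')$ and $\varphi_x(s)-\varphi_{x'}(s)$, respectively. The \emph{nonlattice case} is $\Lambda=\Lambda'=\mathbb R$. We call $d$ \emph{aligned} if all its values lie in $\Lambda$. This holds if $\Lambda=\mathbb R$, and also if every row of $d$ contains a zero.

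The uniform measure on a coset of $\mathbb R$ is Lebesgue measure, and on a coset of $h\mathbb Z$ it is $h$ times counting measure. Let $\lambda_n$ be the uniform measure on $nD+\Lambda$. When $\sigma>0$, let $\lambda'_n$ be the uniform measure on $n\varphi_x(s)-\frac12\ln(2\pi n\mu)+\Lambda'$; this coset does not depend on $x$.

\begin{dfn}[Leading constant]
For a function $g$ on $(0,\infty)$ and a centered Gaussian $Z$ of variance $\tau^2$,
\begin{equation}\label{Kn}
K_n[g]\triangleq\frac{(2\pi\mu)^{-\rho/2}}{\sqrt{2\pi\sigma^2}}\;
\E\int e^{-\rho w}\,g\big(e^{w-Z^2/(2\mu)}\big)\,\lambda'_n(dw).
\end{equation}
\end{dfn}

For sources we use $g_f(\nu)=\exp\{-\nu\int_{[0,\infty)}e^{-sl}\lambda_n(dl)\}$ and $g_s=1-g_f$. Whenever $K_n[g]$ occurs in a theorem below, $K_n[g]\asymp1$. In the nonlattice case the constants in Theorems~\ref{success} and~\ref{failure} are both given by
\begin{equation}\label{K}
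K=\frac{\Gamma(1-\rho)}{|\rho|\,s^{\rho}\sqrt{(2\pi)^{1+\rho}\mu^{\rho}\sigma^2(1+\rho\tau^2/\mu)}}.
\end{equation}

The supremum defining $E_s$ need not be attained, so we change variables to $G(u,\rho)\triangleq F(u/\rho,\rho)$. The function $G$ is concave, because each $\rho\varphi_x(u/\rho)$ is convex. Put
\[
a_x\triangleq D-\min_{\hat x}d(x,\hat x),\qquad v_x\triangleq R+\ln Q\big(\arg\min_{\hat x}d(x,\hat x)\big).
\]
Then $ua_x+\rho v_x\le\rho\varphi_x(u/\rho)\le ua_x+\rho R$, and for $u>0$ the first inequality is tight up to $o(\rho)$ as $\rho\downarrow0$. Hence $G$ extends continuously to $\rho=0$. If $D>D_{\min}\triangleq\min d$, it attains its maximum $E_s$ on $\{u\ge0,\ 0\le\rho\le1\}$. If $D=D_{\min}$, then $F$ is nondecreasing in $s$, and $E_s$ is the maximum over $[0,1]$ of $F(\infty,\rho)\triangleq-\ln\sum_{x:\,a_x=0}P(x)e^{\rho v_x}$.

\begin{thm}[Encoding success probability]\label{success}
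(a) Let $D>D_{\min}$ and $E_s>0$, and let $(u,\rho)$ be a maximizer of $G$. Then
\[
\Pr\{{\cal E}_s\}\asymp
\begin{cases}n^{-(1+\rho)/2}\,e^{-nE_s},&0\le\rho<1,\\ n^{-1/2}\,e^{-nE_s},&\rho=1.\end{cases}
\]
(b) In the setting of (a), with $s=u/\rho$ when $\rho>0$,
\[
\Pr\{{\cal E}_s\}\sim
\begin{cases}
K_n[g_s]\,n^{-(1+\rho)/2}e^{-nE_s},&0<\rho<1,\ d\text{ aligned},\\
A_n,&\rho=1,\ \partial_\rho G>0,\\
\Pr\{\sum_i a_{X_i}\ge0\},&\rho=0,\ \partial_\rho G<0.
\end{cases}
\]
(c) Let $D=D_{\min}$. If $F(\infty,\cdot)$ attains its maximum over $[0,1]$ at an endpoint, then $\Pr\{{\cal E}_s\}\asymp e^{-nE_s}$. Otherwise $\Pr\{{\cal E}_s\}\asymp n^{-1/2}e^{-nE_s}$.
\end{thm}

The last two expressions in (b) are given by tails of i.i.d.\ sums, whose exact asymptotics are classical \cite{BR}. Part (c) removes the exception in \cite[Theorem~2]{TZ}.

\begin{thm}[Encoding failure probability]\label{failure}
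Let $D>\max_x\min_{\hat x}d(x,\hat x)$ and $E_f>0$. Suppose that the minimizer defining $E_f$ is unique and equals $T_{s,\rho}$, where $s>0$, $\rho<0$, $\nabla F(s,\rho)=0$ and $\mu+\rho\tau^2>0$. Then
\[
\Pr\{{\cal E}_f\}\asymp n^{-(1+\rho)/2}e^{-nE_f}.
\]
If $d$ is aligned, the ratio of the two sides is $K_n[g_f]+o(1)$.
\end{thm}

Note that this prefactor grows with $n$ when $\rho<-1$. We do not treat failure when the hypotheses of Theorem~\ref{failure} do not hold.

\section{Asymptotics for channels}\label{Channels}
As in \cite{TZ}, let $P(y|x)>0$ be a channel with finite alphabets, used with $M+1$ independent codewords drawn from $Q^n$. We restrict the input alphabet to the support of $Q$ and assume $I(Q\circ P)>0$. When message $m$ is sent, the error event of the simplified decoder is
\[
{\cal E}_e\triangleq\Big\{\exists\,m'\ne m:\ \ln\frac{P(\bY|\bX_m)}{P(\bY|\bX_{m'})}\le nD\Big\}.
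\]
This is encoding success for the source $Q\circ P$ and the distortion $d((x,y),\hat x)=\ln[P(y|x)/P(y|\hat x)]$. All the notation of Section~\ref{Sources} carries over, and $E_s$ is now written $E_e$. Some letter is active because $I(Q\circ P)>0$, and $d$ is aligned because $d((x,y),x)=0$.

\begin{cor}[Simplified decoder]\label{simplified}
Under this substitution, Theorem~\ref{success} holds for ${\cal E}_e$ and Theorem~\ref{failure} holds for its complement.
\end{cor}

\section{Relation to the asymptotics of the ML decoder}\label{ML}
At $D=0$ the simplified decoder is the ML decoder with ties counted as errors, and $F(\cdot,\rho)$ is stationary at $s=1/(1+\rho)$. For $0<\rho<1$, formula \eqref{K} becomes the nonlattice constant of \cite[Theorem~2]{Honda17}, where $\sigma^2\tau^2$ appears as a covariance determinant. Thus the case $D=0$ of Corollary~\ref{simplified} is known.

A threshold $D$ adds $-s\rho D$ to $F$. Since $F$ is strictly concave in $s$ for $\rho>0$, the best $s$ is at most $1/(1+\rho)<1$ throughout the erasure regime $D\ge0$.

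\section{Asymptotics for the erasure/list optimum tradeoff decoder}\label{Tradeoff}
The optimum decoder rejects the transmitted message $m$ on the event
\[
{\cal E}_m\triangleq\{S>1\},\qquad S\triangleq e^{nD}\sum_{m'\ne m}\frac{P(\bY|\bX_{m'})}{P(\bY|\bX_m)}=\sum_{j=1}^Me^{L_j},
\]
where $j$ numbers the competitors. Define
\[
E_b\triangleq\max_{[0,1]^2}F,\qquad E^e\triangleq\sup_{\rho\ge0}\,\sup_{0\le s\le1}F,\qquad
E_1\triangleq\sup_{s\ge0}F(s,1),\qquad E_2\triangleq\sup_{\rho\ge0}F(1,\rho).
\]
The first of these is Forney's bound. Theorem~6 of \cite{TZ} identifies the supremum over $Q$ of the exponent of ${\cal E}_m$ with $\sup_Q\min\{E^e,E_e\}$. It leaves open the points with $R=-D$, and the points where $D<0$ equals $D_{\min}$ for some $Q$.

Let $\imath(x,y)=\ln[P(y|x)/\sum_{\hat x}Q(\hat x)P(y|\hat x)]$, with minimum $\imath_{\min}<0$. Then $\varphi_{(x,y)}(1)=R+D-\imath(x,y)$. Put
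\[
B_n(\epsilon)\triangleq\Pr\Big\{\sum_{i=1}^n\imath(X_{m,i},Y_i)\le n(R+D)+\epsilon\Big\},\qquad B_n\triangleq B_n(0).
\]
For $0<s<1$, let $S_\nu$ be the sum of $e^l$ over the points $l$ of a Poisson process with intensity $\nu e^{-sl}\lambda_n(dl)$. Put $g_o(\nu)=\Pr\{S_\nu>1\}$ and $g_u(\nu)=\E[S_\nu;\,S_\nu\le1]$.

\begin{thm}[Error probability of the optimum decoder]\label{main}
Let $E_b>0$, and let $(s,\rho)$ maximize $F$ on $[0,1]^2$.
\begin{itemize}
\item \emph{Region I} ($s<1$, $\rho<1$): $\Pr\{{\cal E}_m\}\sim K_n[g_o]\,n^{-(1+\rho)/2}e^{-nE_b}$. In the nonlattice case,
\begin{equation}\label{ratio}
\frac{\Pr\{{\cal E}_m\}}{\Pr\{{\cal E}_e\}}\;\to\;\frac{\Gamma(1-s)^\rho}{\Gamma(1-s\rho)}.
\end{equation}
\item \emph{Region II} ($s<1$, $\rho=1$): $\Pr\{{\cal E}_m\}\asymp A_n\asymp n^{-1/2}e^{-nE_b}$.
\item \emph{Region III} ($s=1$, $\rho<1$): $\Pr\{{\cal E}_m\}\asymp B_n\asymp n^{-1/2}e^{-nE_b}$.
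\item \emph{Region IV} ($s=\rho=1$): $\Pr\{{\cal E}_m\}\asymp A_n+B_n$, unless both terms vanish, in which case $\Pr\{{\cal E}_m\}\le e^{-cn^2}$ for some $c>0$ and all large $n$. Here
\[
A_n\asymp\begin{cases}n^{-1/2}e^{-nE_1},&D>D_{\min},\\ e^{-nE_1},&D=D_{\min},\end{cases}\qquad
B_n\asymp\begin{cases}n^{-1/2}e^{-nE_2},&R+D>\imath_{\min},\\ e^{-nE_2},&R+D=\imath_{\min},\end{cases}
\]
and each term vanishes in its remaining case, where its exponent is $+\infty$.
\end{itemize}
In Regions II--IV, suppose also that $\nabla F(s,\rho)\ne0$ and $A_n+B_n>0$. Then for every $\epsilon>0$,
\begin{equation}\label{sandwich}
(1-o(1))\big[A_n+B_n(-\epsilon)\big]\le\Pr\{{\cal E}_m\}\le(1+o(1))\big[A_n(\epsilon)+B_n(\epsilon)\big],
\end{equation}
with the $B$ terms deleted in Region II and the $A$ terms deleted in Region III. In the nonlattice case with $R+D\ne\imath_{\min}$, this gives $\Pr\{{\cal E}_m\}\sim A_n$, $B_n$ and $A_n+B_n$, respectively.
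\end{thm}

By Section~\ref{ML}, only Regions I and II occur for $D\ge0$. The two decoders then have error probabilities of the same order. In list decoding, equal exponents do not imply equal orders: if $s=1$, $\rho<1$ and $\nabla F=0$, then $\Pr\{{\cal E}_m\}\asymp n^{\rho/2}\Pr\{{\cal E}_e\}$.

\begin{cor}[The exponent at all points]\label{allpoints}
For every $Q$ with $I(Q\circ P)>0$, every $R>0$ and every $D$,
\begin{equation}\label{exponent}
\lim_{n\to\infty}-\tfrac1n\ln\Pr\{{\cal E}_m\}=\min\{E^e,E_e\}.
\end{equation}
The suprema of the two sides over all $Q$, including those with $I(Q\circ P)=0$, agree whenever $R\ne-D$. At $R=-D$ they differ: distributions with $I(Q\circ P)=0$ make the first infinite, while the second is finite.
\end{cor}

Let $N_n$ be the expected number of incorrect messages accepted by the decoder. For $D>0$ this is the probability of undetected error.

\begin{thm}[Undetected error and list size]\label{list}
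Let $E_b>0$. In Regions I--III, $N_n\asymp e^{-nD}\Pr\{{\cal E}_m\}$. In Region IV, $N_n\asymp e^{-n(E_b+D)}=e^{nR}$. In Region I, moreover, $N_n\sim K_n[g_u]\,n^{-(1+\rho)/2}e^{-n(E_b+D)}$, and in the nonlattice case
\begin{equation}\label{ratio2}
\frac{e^{nD}N_n}{\Pr\{{\cal E}_m\}}\;\to\;\frac{s\rho}{1-s\rho}.
\end{equation}
\end{thm}

That the two exponents differ by $D$ was observed in \cite{SBM}, and is stated for fixed composition codes in \cite[Lemma~1]{HWM}. For i.i.d.\ codes, Theorem~\ref{list} sharpens this relation in Regions I--III. The relation fails in Region IV when both partial derivatives of $F$ are positive, since then $\min\{E_1,E_2\}>E_b$.

\section{Proofs}\label{Proofs}
We use source notation throughout, so for channels $x$ stands for an input-output pair and $P$ for $Q\circ P$. The symbols $c,C$ denote positive constants, independent of $n$ and of the source sequence, which may change from line to line. Inequalities are asserted for large $n$.

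\subsection{Two auxiliary lemmas}
Write $\|f\|\triangleq\sum_{k\in\mathbb Z}\sup_{[k,k+1]}|f|$.

\begin{lemma}\label{BE}
If $U$ is a sum of $n$ independent, uniformly bounded variables and $\Var U\ge cn$, then
\[
\sup_b\E|f(U-b)|\le C\|f\|/\sqrt n,\qquad \Pr\{0\le U-\E U\le C\}\ge c/\sqrt n.
\]
\end{lemma}
\begin{IEEEproof}
By the Berry--Esseen theorem, the probability of any interval is within $O(n^{-1/2})$ of its Gaussian value. Apply this to unit intervals for the first bound, and to one sufficiently long interval for the second.
\end{IEEEproof}

The next lemma is a version of \cite[Lemma~1]{Honda17} for summands that need not be identically distributed.

\begin{lemma}\label{LLT}
Let $(U,U')$ be a sum of $n$ independent pairs $(U_i,U_i')$. Suppose their laws come from a fixed finite list of finitely supported laws, each used with a positive limiting frequency. Let $(N,N')$ be centered Gaussian with covariance $\lim n^{-1}\operatorname{Cov}(U,U')$, and suppose $N$ has a density $\psi$. Let $H$ be the closed group generated by differences of two values of the same $U_i$. Put $\bar U'=(U'-\E U')/\sqrt n$, and let $(b_n-\E U)/\sqrt n\to b$.

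(a) If $H=\mathbb R$, then $\sqrt n\Pr\{U-b_n\in du,\ \bar U'\in dv\}\to\psi(b)\,du\,\Pr\{N'\in dv\,|\,N=b\}$, weakly on every strip $|u|\le C$.

(b) If $H=h\mathbb Z$ and $b_n$ lies in the coset carrying $U$, then $\sqrt n\Pr\{U=b_n,\ \bar U'\in dv\}\to h\psi(b)\Pr\{N'\in dv\,|\,N=b\}$ weakly.
\end{lemma}
\begin{IEEEproof}
Fix $\eta$ and let $\chi_n(\theta)=\E e^{i\theta(U-b_n)+i\eta\bar U'}$. The central limit theorem gives $\chi_n(\theta/\sqrt n)\to e^{-i\theta b}\,\E e^{i\theta N+i\eta N'}$. Near $\theta=0$ we have $|\chi_n(\theta)|\le Ce^{-cn\theta^2}$, since $\Var(\theta U_i+\eta U'_i/\sqrt n)\ge\frac12\theta^2\Var U_i-C/n$. On compact sets avoiding $0$ in (a), or avoiding $(2\pi/h)\mathbb Z$ in (b), a positive fraction of the factors of $\chi_n$ have modulus at most $1-c$. Dominated convergence now gives
\[
\frac{\sqrt n}{2\pi}\int k(\theta)\chi_n(\theta)\,d\theta\to k(0)\,\psi(b)\,\E[e^{i\eta N'}|N=b],
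\]
for continuous compactly supported $k$ in (a), and for the indicator of $[-\pi/h,\pi/h]$ in (b). Fourier inversion and L\'evy's continuity theorem prove (b).

For (a), take a strictly positive, continuous, integrable $f$ with compactly supported Fourier transform, such as a sum of two Fej\'er kernels without common zeros. Let $k$ range over the translates of $\hat f$. L\'evy's theorem shows that the measures in (a), multiplied by $f(u)$, converge weakly. Divide by $f$ on the strip.
\end{IEEEproof}

We record a consequence for i.i.d.\ pairs with $\E U=0$, $\Var U>0$ and $\E U'\le0$. For every fixed interval $\Delta$ longer than $h$ (take $h=0$ if $H=\mathbb R$),
\begin{equation}\label{window}
\Pr\{U\in\Delta,\ U'\le\sqrt n\}\ge c/\sqrt n.
\end{equation}
If $\E U'<0$, or if the covariance is nonsingular, the bound $\sqrt n$ on $U'$ can be replaced by any constant.

\subsection{Change of measure}
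Put $V(s)=\sum_i\varphi_{x_i}(s)$ and $p(\bx)=\Pr\{L\ge0\,|\,\bx\}$. When $(s,\rho)$ is fixed, we omit the argument of $V$ and $V'$, and write $T=T_{s,\rho}$. Let $\tE$ denote expectation under $(T\circ W_s)^n$. Then
\begin{equation}\label{tilt}
\E f(\bX)=e^{-nF}\,\tE[e^{-\rho V}f(\bX)],\qquad
e^{nR}\,\E[f(L)|\bx]=e^{V}\,\tE[e^{-sL}f(L)|\bx].
\end{equation}
In particular $Mp\le e^V$. Under $W_s$, the conditional mean and variance of $L$ are $V'$ and $V''$. We also have
\begin{equation}\label{gibbs}
\partial_\rho F=-\E_T\varphi(s),\qquad\partial_sF=-\rho\,\E_T\varphi'(s),\qquad
F(s,\rho)\le D(T'\|P)-\rho\,\E_{T'}\varphi(s)
\end{equation}
for every law $T'$, with equality at $T'=T$. If $\E_T\varphi(s)=0$ and $F>0$, then $\sigma>0$, since otherwise $\varphi(s)\equiv0$ and $F=0$. In that case $(V,L)$ has nonsingular covariance under $\tE$, because $\mu>0$.

Call $\bx$ \emph{typical} for $T$ if its letters lie in the support of $T$ and its type is within $n^{-1/4}$ of $T$. By Hoeffding's inequality, the other sequences have $T^n$-probability at most $Ce^{-c\sqrt n}$.

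Suppose $F(\cdot,1)$ has a positive maximum at $s$, or $F(1,\cdot)$ has one at $\rho$. Then \eqref{tilt} and Lemmas~\ref{BE} and~\ref{LLT} give, respectively, for each fixed real $\epsilon$,
\begin{equation}\label{AB}
\begin{aligned}
A_n(\epsilon)&\sim e^{-nE_1}\,\tE[e^{-sL};\,L\ge-\epsilon]\asymp n^{-1/2}e^{-nE_1},\\
B_n(\epsilon)&=e^{-nE_2}\,\tE[e^{-\rho V};\,V\ge-\epsilon]\asymp n^{-1/2}e^{-nE_2}.
\end{aligned}
\end{equation}
In the nonlattice case they also give $A_n(\epsilon)\sim e^{s\epsilon}A_n$ and $B_n(\epsilon)\sim e^{\rho\epsilon}B_n$.

\subsection{Stationary points}\label{stationary}
Let $s>0$, $\rho\ne0$, $F(s,\rho)>0$ and $\nabla F(s,\rho)=0$. Put
\[
w=V-\tfrac12\ln(2\pi n\mu),\qquad z=V'/\sqrt n,\qquad \nu=e^{w-z^2/(2\mu)}.
\]
Let $r(\bx)$ be one of $\Pr\{{\cal E}_s|\bx\}$, $\Pr\{{\cal E}_f|\bx\}$, $\Pr\{S>1|\bx\}$ and $\E[S;S\le1|\bx]$, the last two only for $s<1$. Let $g$ be the corresponding one of $g_s,g_f,g_o,g_u$. By \eqref{tilt},
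\begin{equation}\label{scaled}
n^{(1+\rho)/2}e^{nF}\,\E\,r(\bX)=(2\pi\mu)^{-\rho/2}\sqrt n\;\tE[e^{-\rho w}r(\bX)].
\end{equation}

\emph{Central part.} Consider typical $\bx$ with $|w|\le k_1$ and $|z|\le k_2$, and suppose $d$ is aligned. Apply Lemma~\ref{LLT} to $L$ under $W_s$, and control the tails by Lemma~\ref{BE}. For piecewise continuous $f$ with $\|e^{-sl}f(l)\|<\infty$, we get
\begin{equation}\label{intensity}
M\,\E[f(L)|\bx]=\nu\int f(l)e^{-sl}\lambda_n(dl)+o(1).
\end{equation}
This is uniform in $\bx$, because any sequence of such $\bx$ has a subsequence on which $w$ and $z$ converge.

Taking $f=1_{[0,\infty)}$ gives $r(\bx)=g(\nu)+o(1)$ for success and failure. For $s<1$, take $f(l)=1-\exp(-te^l)$ with $t>0$. Then
\[
\E[e^{-tS}|\bx]=(1-\E[f(L)|\bx])^M=\E e^{-tS_\nu}+o(1).
\]
Along a subsequence where $\nu$ and the offset of $\lambda_n$ converge, $S$ and $S_\nu$ therefore have the same limit law. It is infinitely divisible with infinite L\'evy measure, so it has no atoms \cite[Theorem~27.4]{Sato}. Hence $r(\bx)=g(\nu)+o(1)$ uniformly in all four cases.

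Although $g$ may depend on $n$, the same argument shows that every subsequence has a further subsequence on which $g$ converges locally uniformly to a continuous function. This limit is positive. For $g_u$, note that with positive probability there are no points above $-C$, while the remaining sum has a small mean.

Now apply Lemma~\ref{LLT} to $(V,V')$ under $T^n$, with $b=0$. The conditional limit law of $z$ is that of $Z$. Thus the central part of \eqref{scaled} equals, up to $o(1)$, the expression \eqref{Kn} restricted to $|w|\le k_1$ and $|Z|\le k_2$. For large $k_1$ it is bounded away from zero.

If $d$ is not aligned, \eqref{intensity} holds with a coset of $\Lambda$ depending on $\bx$. So $Mp\asymp1$ on the central part, and its contribution for success or failure is still $\asymp1$.

\emph{Tails for $0<\rho<1$.} Exclude failure for now. We have $r\le\min\{1,M\E[f(L)|\bx]\}$, where $f=1_{[0,\infty)}$ for success and $f(l)=\min\{1,e^l\}$ in the other two cases. So $r\le\min\{1,e^V\}$ always. By Lemma~\ref{BE}, $r\le\min\{1,Ce^w\}$ for typical $\bx$. The remaining contributions to \eqref{scaled} are bounded as follows.
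\begin{itemize}
\item Atypical $\bx$ contribute $o(1)$, since $e^{-\rho V}r\le1$.
\item Typical $\bx$ with $|w|>k_1$ contribute at most $Ce^{-\min\{\rho,1-\rho\}k_1}$, by Lemma~\ref{BE}.
\item The set $|w|\le k_1$, $|z|>k_2$ contributes at most $C(k_1)\Pr\{|Z|>k_2\}+o(1)$, by Lemma~\ref{LLT}.
\end{itemize}
The tails of \eqref{Kn} obey the same bounds, since $g(\nu)\le\min\{1,C\nu\}$. Hence \eqref{scaled} is $\asymp1$. For aligned $d$, letting $n$, $k_2$ and $k_1$ tend to infinity in that order gives
\begin{equation}\label{interior}
\E\,r(\bX)\sim K_n[g]\,n^{-(1+\rho)/2}e^{-nF}.
\end{equation}

\emph{Nonlattice constants.} Here the expectation in \eqref{Kn} equals $(1+\rho\tau^2/\mu)^{-1/2}\int_0^\infty\nu^{-\rho-1}g(\nu)\,d\nu$, and $g_f(\nu)=e^{-\nu/s}$. This gives \eqref{K} for either sign of $\rho$. Next, $S_\nu$ has the law of $\nu^{1/s}S_1$, where $\E e^{-tS_1}=\exp\{-t^s\Gamma(1-s)/s\}$. By Fubini's theorem,
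\[
\int_0^\infty\nu^{-\rho-1}g_o(\nu)\,d\nu=\frac{\E S_1^{s\rho}}{\rho},\qquad
\int_0^\infty\nu^{-\rho-1}g_u(\nu)\,d\nu=\frac{s\,\E S_1^{s\rho}}{1-s\rho}.
\]
The identity $y^a=\frac{a}{\Gamma(1-a)}\int_0^\infty(1-e^{-ty})t^{-a-1}dt$, with $a=s\rho$, yields
\[
\E S_1^{s\rho}=\Big(\frac{\Gamma(1-s)}{s}\Big)^{\rho}\frac{\Gamma(1-\rho)}{\Gamma(1-s\rho)}.
\]
This proves \eqref{ratio} and \eqref{ratio2}. We have now established Theorem~\ref{success}(a),(b) for $0<\rho<1$, and Region I of Theorems~\ref{main} and~\ref{list}.

\subsection{The remaining cases of Theorem~\ref{success}}\label{ends}
We use
\begin{equation}\label{union}
\frac{Mp}{1+Mp}\le1-(1-p)^M\le\min\{1,Mp\}.
\end{equation}
In (a) we have $u>0$, because $G(0,\rho)=-\rho R\le0$. Hence $\partial_uG=0$.

\emph{The case $\rho=1$.} Here $\tE L=0$ and $\tE V\le0$. By \eqref{union} and $Mp\le e^V$,
\begin{equation}\label{single}
(1-o(1))\,e^{-nF}\,\tE\Big[\frac{e^{-sL}}{1+e^V};\,L\ge0\Big]\le\Pr\{{\cal E}_s\}\le A_n.
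\end{equation}
The expectation is at least $c/\sqrt n$, by \eqref{window} for $(U,U')=(L,V)$ with a constant bound on $V$. Together with \eqref{AB}, this gives the order. If $\tE V<0$, then $V\le-cn$ on typical sequences, and these alone contribute $(1-o(1))A_n$.

\emph{The case $\rho=0$.} Put $U=\sum_ia_{x_i}$ and $U'=-\sum_iv_{x_i}$. Success requires $U\ge0$, and then $Mp\ge\frac12e^{-U'}$. Under $T(x)\propto P(x)e^{ua_x}$, optimality gives $\E_Ta=0$ and $\E_Tv=-\partial_\rho G\ge0$. Also $\Var_Ta>0$, since $E_s>0$. As in \eqref{AB},
\[
\Pr\{U\ge0\}=e^{-nE_s}\,\E_T[e^{-uU};\,U\ge0]\asymp n^{-1/2}e^{-nE_s}.
\]
The event $\{0\le U\le C,\ U'\le C'\}$ has $T^n$-probability at least $c/\sqrt n$ by \eqref{window}. This includes the case of $\E_Tv=0$ with singular covariance, where $U'$ is a fixed multiple of $U$. On that event the conditional success probability is bounded below, which gives the order. If $\E_Tv>0$, it tends to one on typical sequences with $U\ge0$, which gives (b).

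\emph{The case $D=D_{\min}$.} Now $p=0$ unless every $a_{x_i}=0$, and in that case $Mp\asymp e^V$ with $V=\sum_iv_{x_i}$. Let $\rho$ maximize $F(\infty,\cdot)$, and let $T(x)\propto P(x)e^{\rho v_x}$ on $\{a_x=0\}$. Then
\[
\Pr\{{\cal E}_s\}\asymp e^{-nE_s}\,\E_T\big[e^{-\rho V}\min\{1,e^V\}\big].
\]
For $\rho=0$ we have $\E_TV\ge0$, and for $\rho=1$ we have $\E_TV\le0$. In both cases the expectation is $\asymp1$, by the central limit theorem or because $V$ is constant. If no endpoint is a maximizer, $V$ is centered and nonconstant. The expectation is then $\asymp n^{-1/2}$ by Lemma~\ref{BE}. We note for later use that if $\rho=1$ and $\E_Tv<0$, typical sequences again contribute $(1-o(1))A_n$, by \eqref{union}.\hfill$\Box$

\subsection{Proof of Theorem~\ref{failure}}
By \eqref{gibbs}, $E_f=D(T\|P)=F(s,\rho)$. It remains to bound the tails in \eqref{scaled}. Choose $\mu_1<\mu$ and $\tau_1>\tau$ with $|\rho|\tau_1^2<\mu_1$, and then a small $\delta>0$.

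Since every $a_x>0$, the supremum defining $R(T',Q,D)$ may be restricted to a bounded range of $s$. So this function is jointly continuous in $T'$ and the threshold, near $D$. By compactness and uniqueness, there is an $\eta>0$ such that every $T'$ at distance at least $\delta$ from $T$ satisfies
\[
D(T'\|P)\ge E_f+\eta\qquad\text{or}\qquad R(T',Q,D-\eta)\le R-3\eta.
\]
Types of the second kind have a doubly exponentially small failure probability, uniformly, as shown in \cite[Section~VI]{TZ}. Hence all these distant types are negligible.

For types within $\delta$ of $T$, we have $|V'(s)|\le C\delta n$, and $V''\ge n\mu_1$ on a fixed neighborhood of $s$. Thus $V(\cdot)$ is minimized at some $s'$ in that neighborhood, and $V(s')\ge V-z^2/(2\mu_1)$. Tilting by $W_{s'}$ and using Lemma~\ref{BE} gives $Mp\ge ce^{w-z^2/(2\mu_1)}$. Since $r\le e^{-Mp}$,
\begin{equation}\label{dominate}
e^{-\rho w}r\le C\exp\Big\{\frac{|\rho|z^2}{2\mu_1}-|\rho|\,\Big|w-\frac{z^2}{2\mu_1}\Big|\Big\}.
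\end{equation}
On $|z|\le k_2$, this bound and Lemma~\ref{BE} dispose of the atypical sequences and, as $k_1\to\infty$, of the set $|w|>k_1$.

Now consider a cell $z\in[j,j+1]$, $w\in[k,k+1]$, with $1\le j\le C\delta\sqrt n$. Negative $z$ is treated symmetrically. Tilt $T^n$ by $e^{\theta(V'-\beta V)}$, where $\beta$ attains $\tau^2$ and $\theta=j/(\tau_1^2\sqrt n)\le C\delta$. For small $\delta$, the normalizing constant is at most $e^{n\theta^2\tau_1^2/2}$, and Lemma~\ref{BE} still applies to $V$. On the cell, $V'-\beta V\ge j\sqrt n-C(|k|+\ln n)$. Its $T^n$-probability is therefore at most
\[
Cn^{-1/2}\exp\{-j^2/(2\tau_1^2)+C\delta|k|+Cj\}.
\]
Multiplying by \eqref{dominate} and summing over $k$ gives at most
\[
Cn^{-1/2}\exp\Big\{-j^2\Big(\frac1{2\tau_1^2}-\frac{|\rho|}{2\mu_1}-C\delta\Big)+Cj\Big\}.
\]
The constants multiplying $\delta$ do not depend on $\delta$, so this is summable in $j$ for small $\delta$. Hence the contribution of $|z|>k_2$ to \eqref{scaled} tends to zero as $k_2\to\infty$, uniformly in $n$. The integrand of $K_n[g_f]$ satisfies \eqref{dominate} with $\mu$ in place of $\mu_1$, so its tails vanish as well. The central part was evaluated in Section~\ref{stationary}.\hfill$\Box$

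\subsection{Regions II and III of Theorem~\ref{main}}
Since $E_b>0$, we have $s,\rho>0$. Optimality gives $\E_T\varphi'(s)\le0$, with equality if $s<1$, and $\E_T\varphi(s)\le0$, with equality if $\rho<1$. Also ${\cal E}_e\subset{\cal E}_m$ for $M\ge2$, since every term of $S$ is positive.

\emph{Region II, and Region IV with $\nabla F=0$.} The lower bounds follow from \eqref{single}. For the upper bounds, suppose $S>1$ and every $L_j<-\epsilon$. Then
\[
\sum_{j\ne k}e^{sL_j}e^{sL_k}\ge\sum_{j\ne k}e^{L_j}e^{L_k}\ge S(S-e^{-\epsilon})>1-e^{-\epsilon}.
\]
Markov's inequality gives $\Pr\{{\cal E}_m\}\le A_n(\epsilon)+\E\min\{1,Ce^{2V}\}$. If $\partial_\rho F=0$, the last term is $O(n^{-1/2}e^{-nF})$ by \eqref{tilt} and Lemma~\ref{BE}. If $\partial_\rho F>0$, it is at most $Ce^{-nF(s,1+\eta)}=o(A_n)$ for a small $\eta>0$. In Region IV with $\nabla F=0$, \eqref{AB} also gives $B_n\asymp A_n$.

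\begin{lemma}\label{bulk}
Let $s=1$ and $\rho>0$ satisfy $F(1,\rho)>0$, $\E_T\varphi(1)=0$ and $\E_T\varphi'(1)\le0$. Then $\Pr\{S>1,\ \bX\text{ typical}\}\ge cB_n$. If $\E_T\varphi'(1)<0$, this probability is at least $(1-o(1))B_n(-\epsilon)$. In that case also, for each fixed $k$, $S-e^V\to0$ in conditional probability, uniformly over typical $\bx$ with $V\le k$.
\end{lemma}
\begin{IEEEproof}
For typical $\bx$ with $V'\le\sqrt n$, the central limit theorem gives $W_1\{L\le0\}\ge c_0>0$. By \eqref{tilt}, the sum $\sum_je^{L_j}1\{L_j\le0\}$ has mean at least $c_0e^V/2$. Its variance is at most its mean. If $V\ge\ln(8/c_0)$, Chebyshev's inequality gives $\Pr\{S>1|\bx\}\ge5/9$. The first claim follows from \eqref{tilt}, \eqref{AB}, and \eqref{window} applied to $(V,V')$.

If $\E_T\varphi'(1)<0$, then $W_1\{L>-cn\}\to0$ uniformly on typical sequences, for a small $c$. For $V\le k$, the terms of $S$ with $L_j>-cn$ therefore have total mean $o(1)$. The other terms have total variance at most $e^{k-cn}$. Hence $S-e^V\to0$, and $\Pr\{S>1|\bx\}\to1$ on $\epsilon\le V\le k$. By Lemma~\ref{BE}, the set $V>k$ accounts for at most a fraction $Ce^{-\rho k}$ of $B_n(-\epsilon)$. Let $k\to\infty$.
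\end{IEEEproof}

\emph{Region III.} Lemma~\ref{bulk} gives the lower bounds. Markov's inequality gives $\Pr\{S>1|\bx\}\le\min\{1,e^V\}$, so $\Pr\{{\cal E}_m\}\le CB_n$ by \eqref{tilt} and Lemma~\ref{BE}. The same estimate shows that $V<-k$ contributes at most $Ce^{-(1-\rho)k}B_n$. If $\nabla F\ne0$, the set $-k\le V<-\epsilon$ contributes $o(B_n)$, by Lemmas~\ref{bulk} and~\ref{BE}. This proves the upper bound in \eqref{sandwich}.

\subsection{Region IV of Theorem~\ref{main}, with $\nabla F\ne0$}
Both partial derivatives of $F$ are nonnegative at $(1,1)$, so $E_1=\sup_{s\ge1}F(s,1)$ and $E_2=\sup_{\rho\ge1}F(1,\rho)$. We attach a law to each of these that is finite.
\begin{itemize}
\item If $D>D_{\min}$, then $E_1$ is attained at some $s_1\ge1$, and we set $T_1=T_{s_1,1}$. If $D=D_{\min}$, we set $s_1=\infty$, and on $\{a_x=0\}$ we set $\varphi_x(\infty)=v_x$ and $T_1(x)\propto P(x)e^{v_x}$. In the latter case $A_n(\epsilon)=A_n\sim e^{-nE_1}$ for small $\epsilon>0$.
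\item If $R+D>\imath_{\min}$, then $E_2$ is attained at some $\rho_2\ge1$, and we set $T_2=T_{1,\rho_2}$. If $R+D=\imath_{\min}$, we let $T_2$ be $P$ conditioned on $\imath=\imath_{\min}$. In the latter case $B_n(\epsilon)=B_n=e^{-nE_2}$ for small $\epsilon>0$. In both cases $\E_{T_2}\varphi(1)=0$ and $E_2=D(T_2\|P)$.
\end{itemize}
With \eqref{AB}, this gives the stated orders of $A_n$ and $B_n$. An inactive channel letter has $d\equiv0$ and $\imath=0$, whereas $D_{\min}<0$ and $\imath_{\min}<0$. So both laws give mass to active letters, and $\E_{T_j}\varphi(\cdot)$ is strictly convex for $j=1,2$.

\begin{lemma}\label{drift}
(a) If $E_1\le E_2$ and $E_1<\infty$, then $\E_{T_1}\varphi(s_1)\le\E_{T_1}\varphi(1)<0$ and $E_e=E_1$.

(b) If $E_2\le E_1$ and $E_2<\infty$, then $\E_{T_2}\varphi'(1)<0$ and $E^e=E_2$.
\end{lemma}
\begin{IEEEproof}
(a) The point $s_1$ is the unique minimizer of $\E_{T_1}\varphi$ on $[0,\infty]$. If $s_1=1$, then $\partial_sF(1,1)=0$, so $\E_{T_1}\varphi(1)=-\partial_\rho F(1,1)<0$. If $s_1>1$ and $\E_{T_1}\varphi(1)\ge0$, then \eqref{gibbs} gives the contradiction
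\[
E_2\le D(T_1\|P)-\E_{T_1}\varphi(1)<D(T_1\|P)-\E_{T_1}\varphi(s_1)=E_1.
\]
For $0\le\rho\le1$, \eqref{gibbs} now gives $F(s,\rho)\le D(T_1\|P)-\rho\E_{T_1}\varphi(s_1)\le E_1$.

(b) By \eqref{gibbs}, $F(s,\rho)\le E_2-\rho\E_{T_2}\varphi(s)$. Suppose $\E_{T_2}\varphi'(1)\ge0$. Then $\E_{T_2}\varphi(s)$ is positive for $s>1$ and tends to infinity. So $E_1$ is attained at a finite $s_1$, and $E_1<E_2$ if $s_1>1$. If $s_1=1$, then $\partial_\rho F(1,1)>0$, so again $E_1=F(1,1)<E_2$. This contradiction proves the first claim. It follows that $\E_{T_2}\varphi(s)\ge0$ for $s\le1$, and hence $E^e=E_2$.
\end{IEEEproof}

\emph{Upper bound.} We split $\{S>1\}$ according to its largest term, as in the Fuk--Nagaev method \cite{FN}:
\begin{equation}\label{split}
\Pr\{{\cal E}_m\}\le\underbrace{A_n(\epsilon)+B_n(\epsilon)}_{(a)}
+\underbrace{CM\,\E\big[\min\{1,e^{V(1)}\};\,L\ge-2\ln n\big]}_{(b)}+\underbrace{e^{-cn^2}}_{(c)}.
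\end{equation}
The terms arise as follows.

$(a)$ covers the cases $\max_jL_j\ge-\epsilon$ and $V(1)\ge-\epsilon$.

$(b)$ covers $-2\ln n\le\max_jL_j<-\epsilon$. The other terms must then add up to more than $1-e^{-\epsilon}$, and we apply the union bound, conditional independence and Markov's inequality.

$(c)$ covers the rest. There $\sum_je^{L_j}1\{L_j<-2\ln n\}$ exceeds $1$. Given $\bx$, this sum has mean at most $e^{-\epsilon}$, and its terms and its variance are at most $n^{-2}$. Bernstein's inequality applies.

For any $s\ge0$ and $0\le\eta\le1$, term $(b)$ is at most $Cn^{2s}e^{-nJ(s,\eta)}$, where
\[
J(s,\eta)\triangleq-\ln\sum_xP(x)e^{\varphi_x(s)+\eta\varphi_x(1)}.
\]
If $E_1>E_2$, choose $\eta=0$ and $s$ with $F(s,1)>E_2$. If $E_1\le E_2$ and $E_1<\infty$, then $J(s_1,0)=E_1$ and $\partial_\eta J(s_1,0)=-\E_{T_1}\varphi(1)>0$. Choose a small $\eta>0$, and replace $s_1$ by a large finite $s$ if $s_1=\infty$. In both cases $(b)$ is $o(A_n+B_n)$. If $E_1=E_2=\infty$, then $L\le-cn$ and $V(1)\le-cn$ surely, so only $(c)$ remains. This proves all the upper bounds.

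\emph{Lower bound.} In case (a) of Lemma~\ref{drift}, Section~\ref{ends} shows that the $T_1$-typical sequences contribute at least $(1-o(1))A_n$. In case (b) with $R+D>\imath_{\min}$, Lemma~\ref{bulk} shows that the $T_2$-typical sequences contribute at least $(1-o(1))B_n(-\epsilon)\asymp B_n$. In case (b) with $R+D=\imath_{\min}$, we have $B_n(-\epsilon)=0$, and they contribute at least $cB_n$ by Lemma~\ref{edge} below.

If $E_1\ne E_2$, the term with the larger exponent is negligible. If $E_1=E_2$, the two typical sets are disjoint, because $\E_{T_1}\varphi(1)<0=\E_{T_2}\varphi(1)$, so the contributions add. The last sentence of Theorem~\ref{main} follows from the remark after \eqref{AB}, on letting $\epsilon\downarrow0$. Only the following lemma remains.

\begin{lemma}\label{edge}
If $R+D=\imath_{\min}$ and $\E_{T_2}\varphi'(1)<0$, then $\Pr\{S>1|\bx\}\ge c$ for all $T_2$-typical $\bx$.
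\end{lemma}
\begin{IEEEproof}
Condition on $\bx$ and put $\xi=e^L$. Since $V(1)=0$, its mean is $\bar\xi=e^{-nR}$. Let $\Sigma=S-M\bar\xi$. As $M\bar\xi>1-\bar\xi$, it suffices to prove $\Pr\{\Sigma\ge\bar\xi\}\ge c$. We compare two moments of $\Sigma$ at the scale $t$ defined by
\[
M\,\E\min\{1,\xi^2/t^2\}=1.
\]

Choose $1<q<s_0<2$ with $\E_{T_2}[\varphi(s_0)-s_0\varphi'(s_0)]>0$, which is possible because this quantity is positive at $s_0=1$. By \eqref{tilt} and Lemma~\ref{BE}, $M\Pr\{L\ge V'(s_0)\}\to\infty$. Since $M\Pr\{\xi\ge t\}\le1$, it follows that $\ln t>V'(s_0)$. Strict convexity gives $V'(s_0)\ge V'(1)+cn$ and $V'(1)\ge V(1)-V(0)+cn=-nR+cn$. Under $W_1$, the variable $L$ concentrates at $V'(1)$, so
\begin{equation}\label{tlarge}
t^2\ge M\,\E[\xi^2;\,\xi\le t]=M\bar\xi\;\E_{W_1}[\xi;\,\xi\le t]\ge M\bar\xi^{\,2}e^{cn}.
\end{equation}

Next we show that
\begin{equation}\label{qtail}
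M\,\E[(\xi/t)^q;\,\xi>t]\le C.
\end{equation}
If $\ln t\ge V'(3)$, then $W_2\{\xi\le t\}\ge\frac12$. So $\E[\xi^2;\xi>t]\le\E[\xi^2;\xi\le t]\le t^2/M$, which implies \eqref{qtail}. Otherwise $\ln t=V'(s)$ for some $s\in[s_0,3]$. Put $\kappa=M\E(\xi/t)^s$ and tilt by $W_s$. Lemma~\ref{BE} gives
\[
M\,\E[(\xi/t)^q;\,\xi>t]=\kappa\,\E_{W_s}\big[e^{-(s-q)(L-\ln t)};\,L>\ln t\big]\le\frac{C\kappa}{\sqrt n},
\qquad 1\ge M\Pr\{\xi\ge t\}\ge\frac{c\kappa}{\sqrt n}.
\]
This proves \eqref{qtail}.

For independent centered $Y_j$ and $1\le q\le2$, the von Bahr--Esseen and Marcinkiewicz--Zygmund inequalities state that
\[
\E\Big|\sum_jY_j\Big|^q\le2\sum_j\E|Y_j|^q,\qquad \E\Big|\sum_jY_j\Big|\ge c\,\E\Big(\sum_jY_j^2\Big)^{1/2}.
\]
Split each $\xi_j=e^{L_j}$ according to whether $\xi_j\le t$, and center both parts. The lower parts have total variance at most $t^2$. For the upper parts use the first inequality and \eqref{qtail}. This gives $\E|\Sigma|^q\le Ct^q$.

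Put $\zeta_j=\min\{1,(\xi_j-\bar\xi)^2/t^2\}$. Since $\min\{1,\xi_j^2/t^2\}\le2\zeta_j+2\bar\xi^{\,2}/t^2$, \eqref{tlarge} implies $M\E\zeta_1\ge\frac13$. The second inequality then gives
\[
\E|\Sigma|\ge ct\,\E\Big[1-\prod_j(1-\zeta_j)\Big]\ge ct\,(1-e^{-1/3}).
\]
Finally, since $\Sigma$ is centered, H\"older's inequality gives
\[
ct\le\E\max\{\Sigma,0\}\le\bar\xi+Ct\,\Pr\{\Sigma\ge\bar\xi\}^{1-1/q}.
\]
By \eqref{tlarge}, $\bar\xi=o(t)$, and the claim follows.
\end{IEEEproof}

\subsection{Proof of Corollary~\ref{allpoints}}
In the variables $(u,\rho)$, the exponents $E_e$ and $E^e$ are suprema of the concave function $G$ over the convex sets $\{\rho\le1\}$ and $\{u\le\rho\}$, and $E_b$ is its maximum on their intersection. A local maximum on a convex set is global. Hence $E_b=E_e\le E^e$ in Regions I and II and whenever $\nabla F=0$, while $E_b=E^e\le E_e$ in Region III. In the rest of Region IV, Lemma~\ref{drift} and the inequalities $E_e\ge E_1$, $E^e\ge E_2$ give $\min\{E^e,E_e\}=\min\{E_1,E_2\}$. So Theorem~\ref{main} proves \eqref{exponent} when $E_b>0$.

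If $E_b=0$, then $E^e=0$ by concavity in $\rho$. The function $E_b$ is continuous in $D$, and $E_b\ge F(1,1)=-R-D$. We can therefore lower $D$ so that $E_b$ takes an arbitrarily small positive value, and doing so cannot increase $\Pr\{{\cal E}_m\}$. The new point is not in Region IV, because $F(1,\frac12)-\frac12F(1,1)=-\ln\E e^{-\imath/2}$ is a positive constant independent of $D$. Its exponent is thus that small value of $E_b$, so the original exponent is zero.

If $I(Q\circ P)=0$, then $d\equiv0$, $S=Me^{nD}$ and $F=-\rho(R+sD)$. Both sides of \eqref{exponent} are $0$ for $R>-D$, and both are $+\infty$ for $R<-D$. For $R=-D$ the left side is $+\infty$, since $M\le e^{nR}$.

To bound the right side at $R=-D$ for an arbitrary $Q$, let $T'$ be the product of $Q$ and the uniform output law. The mean of $d$ under $T'\times Q$ is zero, so Jensen's inequality gives $\E_{T'}\varphi(s)\ge R(1-s)$. By \eqref{gibbs}, $E^e\le D(T'\|Q\circ P)\le-\ln\min_{x,y}P(y|x)$, uniformly in $Q$.\hfill$\Box$

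\subsection{Regions II--IV of Theorem~\ref{list}}
Let ${\cal R}_m$ be the set of outputs for which $m$ is accepted. Exchanging the roles of the sent and accepted messages gives
\[
N_n=\E\sum_{{\bf y}\in{\cal R}_m}\ \sum_{m'\ne m}P({\bf y}|\bX_{m'})=e^{-nD}\,\E[S;\,S\le1].
\]
This identity also explains the fourth choice of $r$ in Section~\ref{stationary}.

For the upper bounds, $\E[S;S\le1]$ is at most each of $M\E\min\{1,e^L\}$, $\E\min\{1,e^{V(1)}\}$ and $\E e^{V(1)}$. Use these in Regions II, III and IV, respectively. By \eqref{tilt} and Lemma~\ref{BE}, the first two are $O(n^{-1/2}e^{-nE_b})$, and the third equals $e^{-nE_b}$.

For the lower bounds, suppose $V\le-2$. Then
\[
\Pr\{S-e^{L_1}>\tfrac12\,|\,\bx\}\le2M\,\E[\min\{1,e^L\}\,|\,\bx]\le2e^V<\tfrac12.
\]
If $L_1\le-1$ and $S-e^{L_1}\le\frac12$, then $S\le1$. Conditional independence and \eqref{tilt} give
\[
\E[S;\,S\le1]=M\,\E[e^{L_1};\,S\le1]\ge c\,e^{-nE_b}\,\tE\big[e^{(1-\rho)V+(1-s)L};\ L\le-1,\ V\le-2\big].
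\]
The last expectation is at least $c/\sqrt n$ by \eqref{window} with a constant bound on $U'$, taking $(U,U')=(L,V)$ in Region II and $(U,U')=(V,L)$ in Region III. In Region IV it is the tilted probability of $\{L\le-1,\ V\le-2\}$. Both means are nonpositive, $L$ has positive variance, and the covariance is nonsingular if $\tE V=0$. So this probability is bounded below, by the central limit theorem and the law of large numbers.\hfill$\Box$

\end{document}
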